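\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title[Systolic inequalities in characteristic $-1$]{A short proof of the optimal systolic inequalities for hyperbolic surfaces of characteristic $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\T{\mathbb{T}}

\begin{document}

\begin{abstract}
We give a short proof of the sharp upper bounds for the systole of four hyperbolic surfaces of Euler characteristic $-1$: the closed surface, the one-holed Klein bottle, the two-holed projective plane and the one-holed torus. The bounds and their optimality are all read off a pair of pants, using the pentagon formula and one product of two matrices. The bound stated by Gendulphe for the Klein bottle is incorrect, and we prove the right one.
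\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}
We call \emph{systole} of a compact hyperbolic surface the least length of a simple closed geodesic in its interior, and also any geodesic of that length. On a closed surface, no non-contractible loop is shorter.

P.~Schmutz Schaller \cite{schmutz} found the largest systole of a one-holed torus with given boundary length. M.~Gendulphe \cite{gendulphe} went on to the three non-orientable surfaces of characteristic $-1$. He described the action of the modular groups on the Teichm\"uller spaces, divided fundamental domains into cells, and classified the critical points of the systole. Parts of his result can also be obtained from work of H.~Parlier, P.~Norbury and F.~Palesi, which we discuss in \S\ref{comments}.

Here we treat the four surfaces by one elementary argument. We cut along a geodesic so as to obtain a pair of pants, and we measure the curves which cross the cut once.

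\begin{thm}\label{main}
Let $s$ be the systole of a compact hyperbolic surface of characteristic $-1$.
\begin{itemize}
\item If the surface is closed, then
$$\cosh(s)\leq\frac{5+\sqrt{17}}{2}.$$
\item If it is a Klein bottle with one boundary component, of length $b$, then
$$2\sinh(s/2)\sinh(s/4)\leq\cosh(b/4).$$
\item If it is a projective plane with two boundary components, of lengths $b_1$ and $b_2$, then
$$\cosh(s)\leq\cosh(b_1/2)+\cosh(b_2/2)+1.$$
\item If it is a torus with one boundary component, of length $b$, then
$$\cosh(s/2)\leq\cosh(b/6)+\frac12.$$
\end{itemize}
In each case equality is attained, for every choice of the boundary lengths.
\end{thm}

This is Th\'eor\`eme~0.1 of \cite{gendulphe} with one necessary change. The second inequality is printed there as $\cosh(s)\leq\cosh(b/4)+1$, which fails for every $b$. Remark~\ref{erratum} gives a counterexample and locates the slip.

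\subsection*{Conventions}
Surfaces are compact, connected and hyperbolic, with geodesic boundary. The noun \emph{geodesic} stands for a simple closed geodesic in the interior. An \emph{arc} is simple and meets the boundary exactly at its ends, which may slide along the boundary during a deformation. It is \emph{essential} if it cannot be deformed into the boundary; geodesic arcs are essential. One letter denotes both a curve and its length.

Besides the classification of surfaces, we use only the following textbook facts (see \cite[Chapters 1--3]{buser}, and \cite{epstein}, \cite[Expos\'e 2]{flp} for the isotopies).
\begin{itemize}
\item A non-separating simple closed curve is isotopic to a geodesic. A geodesic minimizes length in its homotopy class, and so does a geodesic arc orthogonal to the boundary at both ends.
\item There are pants with any three prescribed boundary lengths. A pair of pants contains no geodesic. Two of its boundary components, distinct or not, are joined by a unique essential arc up to isotopy.
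\item In a right-angled pentagon, if $x$ and $y$ are adjacent sides and $z$ is the side touching neither, then $\sinh(x)\sinh(y)=\cosh(z)$.
\end{itemize}

\section{Geometry of the surfaces of characteristic $-1$}

A geodesic never separates a surface of characteristic $-1$, since by Gauss--Bonnet both pieces would have negative characteristic. If cutting along it leaves three boundary components, the result is therefore a pair of pants.

\subsection{Pants and pentagons}
Let $P$ be a pair of pants with boundary components $c$, $c_1$, $c_2$. Its \emph{height} $h$ is the essential geodesic arc orthogonal to $c$ at both ends. The height divides $P$ into two annuli, and $c$ into two parts of lengths $2u_1$ and $2u_2$. The annulus containing $c_i$ is made of two copies of a right-angled pentagon, four consecutive sides of which are $u_i$, $h/2$, $d_i$, $c_i/2$. Here $d_i$ is the distance from $c_i$ to $h$, and $d=d_1+d_2$ is the common perpendicular of $c_1$ and $c_2$. The pentagon formula gives
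\begin{equation}\label{pentagon}
\sinh(h/2)\sinh(u_i)=\cosh(c_i/2),\qquad \sinh(d_i)\sinh(c_i/2)=\cosh(u_i).
\end{equation}

\subsection{Curves crossing a geodesic once}
Let $\alpha$ be a geodesic which cuts a surface into a pair of pants $P$. Let $\gamma$ be a simple closed curve which crosses $\alpha$ exactly once and becomes an essential arc of $P$. We slide this arc onto a geodesic arc $p$ orthogonal to the boundary. Then $\gamma$ is homotopic to $p$ followed by a geodesic path $t$ running along $\alpha$. We call the length $t$ the \emph{shift}.

\begin{lem}\label{crossing}
The geodesic $\beta$ isotopic to $\gamma$ satisfies
\begin{align*}
\cosh(\beta/2)&=\cosh(p/2)\cosh(t/2)\quad\text{if $\gamma$ is two-sided},\\
\sinh(\beta/2)&=\sinh(p/2)\cosh(t/2)\quad\text{if $\gamma$ is one-sided}.
\end{align*}
\end{lem}

\begin{proof}
We work in the upper half-plane, where a matrix of determinant $-1$ acts through $\bar z$. Put
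$$A=\begin{pmatrix}\cosh(t/2)&\sinh(t/2)\\ \sinh(t/2)&\cosh(t/2)\end{pmatrix},
\qquad
D_\pm(p)=\begin{pmatrix}e^{p/2}&0\\0&\pm e^{-p/2}\end{pmatrix}.$$
Lift $p$ to the segment $[e^{-p}i,i]$, and $t$ to the segment of the unit circle from $i$ to $A(i)$. As $\gamma$ crosses $\alpha$, the next lift of $p$ leaves the circle outwards, so it is $A([i,e^pi])$. The deck transformation carrying the first lift of $p$ to the second is thus $AD_\pm(p)$, with the sign $+$ exactly when $\gamma$ is two-sided. It is conjugate to the isometry $D_\pm(\beta)$, and comparing traces gives
$e^{\beta/2}\pm e^{-\beta/2}=(e^{p/2}\pm e^{-p/2})\cosh(t/2)$.
\end{proof}

\subsection{Gluing two boundary components}\label{gluing}
Take $c=b$ and $c_1=c_2=\alpha$, and glue $c_1$ to $c_2$ by an isometry. Depending on the direction of the gluing, we get a one-holed torus or a one-holed Klein bottle. Every such surface arises in this way, with $\alpha$ any of its two-sided geodesics. By \eqref{pentagon} we have $u_1=u_2=b/4$ and $d_1=d_2=d/2$, and
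\begin{equation}\label{symmetric}
\sinh(h/2)\sinh(b/4)=\cosh(\alpha/2),\qquad \sinh(d/2)\sinh(\alpha/2)=\cosh(b/4).
\end{equation}

The \emph{twist} $\tau\in[0,\alpha/2]$ is the distance along $\alpha$ between the two feet of $d$; it can be prescribed freely. Sliding one foot by $\tau$ closes $d$ into a simple curve which crosses $\alpha$ once. Let $\beta$ be the corresponding geodesic. It is two-sided in the torus and one-sided in the Klein bottle, and Lemma~\ref{crossing} gives its length, with $p=d$ and $t=\tau$. To recognize a systole, it is enough to test this one curve.

\begin{lem}\label{criterion}
The geodesic $\alpha$ is a systole if and only if $\alpha\leq\beta$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, then $\alpha\leq\beta\leq d+\alpha/2$, so $\alpha\leq 2d$. Every geodesic $\gamma$ other than $\alpha$ crosses $\alpha$. If it crosses once, its shift is at least $\tau$, and $\gamma\geq\beta\geq\alpha$ by Lemma~\ref{crossing}. Otherwise it contains two essential arcs of $P$ with ends on $c_1\cup c_2$. Neither can stay inside one of the two annuli, so each meets $h$ and has length at least $d/2+d/2$. Hence $\gamma\geq2d\geq\alpha$.
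\end{proof}

\section{Systole of the surfaces with boundary}

\subsection{The one-holed torus}\label{torus}
We keep the notation of \S\ref{gluing} and put $x=\cosh(\alpha/2)$. Lemma~\ref{crossing} gives $\cosh(\beta/2)\leq\cosh(d/2)\cosh(\alpha/4)$. Multiply by $2\sinh(\alpha/4)$, square, and use \eqref{symmetric}:
\begin{equation}\label{torus1}
2(x-1)\cosh^2(\beta/2)\leq\cosh^2(d/2)\sinh^2(\alpha/2)=x^2+\sinh^2(b/4),
\end{equation}
with equality when $\tau=\alpha/2$. If we choose for $\alpha$ a systole, then $\cosh(\beta/2)\geq x$, so
\begin{equation}\label{torus2}
x^2(2x-3)\leq\sinh^2(b/4).
\end{equation}
The left-hand side is strictly increasing for $x\geq1$. Equality holds at $x_0=\cosh(b/6)+1/2$, because $2x_0-3=4\sinh^2(b/12)$ and $2x_0\sinh(b/12)=\sinh(b/4)$. Therefore $\cosh(s/2)\leq x_0$.

Conversely, build the torus with $x=x_0$ and $\tau=\alpha/2$. Both \eqref{torus1} and \eqref{torus2} are then equalities, so $\beta$ has the same length as $\alpha$. By Lemma~\ref{criterion}, $\alpha$ is a systole and the bound is attained.\hfill$\square$

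\subsection{The one-holed Klein bottle}
This surface contains a two-sided non-separating simple closed curve; let $\alpha$ be its geodesic. Lemma~\ref{crossing} gives $\sinh(\beta/2)\leq\sinh(d/2)\cosh(\alpha/4)$. Multiply again by $2\sinh(\alpha/4)$ and use \eqref{symmetric}:
\begin{equation}\label{klein}
2\sinh(\beta/2)\sinh(\alpha/4)\leq\cosh(b/4),
\end{equation}
with equality when $\tau=\alpha/2$. Since $s\leq\alpha$ and $s\leq\beta$, the inequality of the theorem follows.

Conversely, define $\alpha$ by $2\sinh(\alpha/2)\sinh(\alpha/4)=\cosh(b/4)$ and take $\tau=\alpha/2$. Then $\beta$ has the same length as $\alpha$, which is a systole by Lemma~\ref{criterion}.\hfill$\square$

\begin{rem}\label{erratum}
The surface just built satisfies $\cosh(s)-1=2\sinh^2(s/2)>\cosh(b/4)$, contrary to the inequality printed in \cite{gendulphe}. For example, $\cosh(b/4)=24$ gives $\cosh(s/4)=2$ and $\cosh(s)=97>25$. Here $b>s$, so counting the boundary as a systole would change nothing. The extremal surface is correctly identified in \cite[\S4.3]{gendulphe}, together with the relations
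$$\sinh(s/4)=\sinh(z/2)\cosh(s/2),\qquad \sinh(z/2)=\frac{\cosh(b/4)}{2\sinh(s/2)\cosh(s/2)}$$
for an auxiliary length $z$. The slip occurs in eliminating $z$: these relations give $2\sinh(s/2)\sinh(s/4)=\cosh(b/4)$.
\end{rem}

\subsection{The two-holed projective plane}
Let $Z$ be such a surface. A simple closed curve of the projective plane separates exactly when it is two-sided. So $Z$ has geodesics, and all of them are one-sided. We cut along one of them, $\alpha$, and obtain the pants with $c=2\alpha$ and $c_i=b_i$. Identifying antipodal points of $c$ gives back $Z$, and the length $\alpha$ can be prescribed freely. As the pants are orientable and $Z$ is not, a curve is one-sided exactly when it crosses $\alpha$ an odd number of times.

\begin{pro}\label{projective}
There is a geodesic $\beta$ in $Z$ such that
\begin{equation}\label{product}
2\sinh(\alpha/2)\sinh(\beta/2)=\cosh(b_1/2)+\cosh(b_2/2).
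\end{equation}
Every geodesic other than $\alpha$ has the length of $\beta$.
\end{pro}

\begin{proof}
Take any essential arc joining two antipodal points of $c$. It closes into a simple curve crossing $\alpha$ once; let $\beta$ be its geodesic. As we slide the arc onto $h$, the part of $c$ on the side of $b_1$ goes from length $\alpha=u_1+u_2$ to length $2u_1$. The shift is thus $|u_1-u_2|$, and by Lemma~\ref{crossing} the left-hand side of \eqref{product} equals
$$2\sinh\Big(\frac{u_1+u_2}{2}\Big)\cosh\Big(\frac{u_1-u_2}{2}\Big)\sinh(h/2)=(\sinh u_1+\sinh u_2)\sinh(h/2).$$
By \eqref{pentagon}, this is the right-hand side.

A geodesic other than $\alpha$ is cut by $\alpha$ into an odd number $k$ of disjoint essential arcs. Each separates $b_1$ from $b_2$, so they are linearly ordered, and the middle one leaves $k-1$ endpoints on either side. Since the $2k$ endpoints come in antipodal pairs, the ends of the middle arc are antipodal. This arc is then the whole geodesic, and the computation above applies to it.
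\end{proof}

By \eqref{product} we have $\cosh(s)-1=2\sinh^2(s/2)\leq\cosh(b_1/2)+\cosh(b_2/2)$. If we choose $\alpha$ so that $2\sinh^2(\alpha/2)$ equals this sum, then every geodesic has length $\alpha$, and equality holds.\hfill$\square$

\section{Case of the closed surfaces}

\subsection{The inequality}
A closed surface $X$ of characteristic $-1$ is the connected sum of a torus and a projective plane. It therefore has a one-sided geodesic $\omega$ which cuts it into a one-holed torus $\T$, with $b=2\omega$. Conversely, any one-holed torus gives such a surface when antipodal points of its boundary are identified.

Let $\alpha$ be a systole of $\T$, with $h$ and $x$ as in \S\ref{gluing} and \S\ref{torus}. The feet of $h$ are antipodal, since $u_1=u_2$, so $h$ closes into a geodesic of $X$. By \eqref{symmetric} we have $x=\sinh(h/2)\sinh(\omega/2)$. Dividing \eqref{torus2} by $\sinh^2(\omega/2)$, we get
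$$\sinh^2(h/2)\,\big(2\sinh(h/2)\sinh(\omega/2)-3\big)\leq1.$$
Now $h\geq s$ and $\omega\geq s$, so $q=\sinh^2(s/2)$ satisfies $q(2q-3)\leq1$ (trivially so if $2q\leq3$). Hence $q\leq q_0=(3+\sqrt{17})/4$, and
$$\cosh(s)=1+2q\leq\frac{5+\sqrt{17}}{2}.$$

\subsection{The extremal surface}
Define $\omega$ by $\sinh^2(\omega/2)=q_0$, and build $X$ from the extremal torus $\T$ of \S\ref{torus} with $b=2\omega$. For this torus $x^2(2x-3)=q_0$, whence $x=q_0$. We show that every other geodesic $\gamma$ of $X$ is at least as long as $\omega$.

If $\gamma$ misses $\omega$, it is a geodesic of $\T$, and $\cosh^2(\gamma/2)\geq q_0^2>q_0+1=\cosh^2(\omega/2)$.

If $\gamma$ crosses $\omega$, it contains an essential arc of $\T$. This arc cuts $\T$ into an annulus, whose core does not separate $\T$ and is isotopic to a geodesic $\alpha'$. The arc is then isotopic to the height $h'$ of the pants obtained by cutting $\T$ along $\alpha'$. So $\gamma\geq h'$, and by \eqref{symmetric}
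$$\sinh(h'/2)=\frac{\cosh(\alpha'/2)}{\sinh(\omega/2)}\geq\frac{q_0}{\sqrt{q_0}}=\sinh(\omega/2).$$
Thus $\omega$ is a systole of $X$, and the proof of Theorem~\ref{main} is complete.\hfill$\square$

\subsection{Comments}\label{comments}
The formulas used above are not new. Lemma~\ref{crossing} is classical trigonometry, and equivalent length formulas appear in \cite{gendulphe}. So do the geodesic $\omega$, called there the oval, and the first relation of \eqref{symmetric}. Identity \eqref{product} was obtained by Norbury \cite{norbury} from a trace identity, and it is known from \cite{gendulphe} that $Z$ has only two geodesics. Cutting along a systole and bounding the twist by half its length imitates Lagrange's reduction of plane lattices. For the upper bound on the torus this argument is known; see Parlier's account \cite{survey} of the theorem of \cite{schmutz}.

For the closed surface, the closest earlier work is Parlier's article \cite{parlier}. He finds the same constant as the sharp bound for the least displacement of a fixed point free involution in genus two, and the idea of comparing $\omega$ with the heights of $\T$ is his. He quotes Schmutz Schaller's description of the maximal tori, and optimizes along that family by a monotonicity argument. Palesi \cite{palesi} treats the torus and the closed surface by means of Markoff maps on the tree dual to the Farey triangulation. His proof is longer, but it covers complex representations. These two articles do not state the bounds for the Klein bottle or the projective plane.

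The simplification here lies in three points. First, Lemma~\ref{crossing} handles one-sided and two-sided curves together, so that the three surfaces with boundary follow from the same computation. Secondly, Lemma~\ref{criterion} reduces optimality for the torus and the Klein bottle to the triangle inequality. Thirdly, the inequality for the closed surface is just \eqref{torus2} divided by $\sinh^2(\omega/2)$. As a result we need no hyperelliptic involution, Teichm\"uller space, modular group, Vorono\"{\i} theory or Markoff map, and we assume no earlier systolic inequality. The other results of \cite{gendulphe}, such as the list of critical points of the systole, are not recovered by this method.

\begin{thebibliography}{Par09}

\bibitem[Bus92]{buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, Boston, 1992.

\bibitem[Eps66]{epstein}
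D.~B.~A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem[FLP79]{flp}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[Gen05]{gendulphe}
M.~Gendulphe, \emph{Paysage systolique des surfaces hyperboliques compactes de caract\'eristique $-1$}, arXiv:math/0508036, 2005.

\bibitem[Nor08]{norbury}
P.~Norbury, \emph{Lengths of geodesics on non-orientable hyperbolic surfaces}, Geom. Dedicata 134 (2008), 153--176; arXiv:math/0612128.

\bibitem[Pal22]{palesi}
F.~Palesi, \emph{Trace systoles and sink constant}, arXiv:2201.09088, 2022.

\bibitem[Par08]{parlier}
H.~Parlier, \emph{Fixed point free involutions on Riemann surfaces}, Israel J. Math. 166 (2008), 297--311; arXiv:math/0504109.

\bibitem[Par09]{survey}
H.~Parlier, \emph{Simple closed geodesics and the study of Teichm\"uller spaces}, arXiv:0912.1540, 2009.

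\bibitem[Sch93]{schmutz}
P.~Schmutz, \emph{Riemann surfaces with shortest geodesic of maximal length}, Geom. Funct. Anal. 3 (1993), 564--631.

\end{thebibliography}

\end{document}
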